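# Static Spacetime from Two Operator Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a static spacetime can be recovered from two von Neumann algebras and one vector: the algebra of a quantum field, the subalgebra of one generic and arbitrarily small region, and a thermal state. No field operators, point labels, local Rindler algebras or large mass limit are supplied. Under four axioms that allow interactions, these data give the optical geometry of the whole spacetime, including its dimension and topology, up to a Kaluza–Klein ambiguity. For a Klein–Gordon field that ambiguity is absent, and the data also determine the field operators and the field equation. In particular, they determine the exterior of a Schwarzschild or AdS–Schwarzschild black hole up to scale. Examples show that neither the second algebra nor the genericity condition can be dropped.

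## 1 Introduction

If gravity is emergent, the geometry of spacetime should be recoverable from quantum data that make no reference to it. The model for such a statement is Connes' theorem, which recovers a Riemannian manifold from an algebra, a Hilbert space and a Dirac operator [1]. Mohan and Thorlacius [2] have proposed a counterpart for quantum fields, in which the metric and curvature are extracted from a free scalar field in a Hadamard state. Their procedure is local. It needs an operator for every spacetime point, a family of local Rindler algebras around every point, and the large mass limit of the correlators.

Other reconstructions also start from a good deal of structure. In [3] the metric, and most recently the Einstein tensor, are obtained from correlators given as functions on a manifold. In [4] the input is an infinite family of algebras. Finitely many algebras suffice for Kähler and Wiesbrock [5], but the relations imposed on them force the spacetime to be Minkowski space. In holography, modular flows and time-band algebras reveal horizons and the depth of the bulk [6].

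We show that for static spacetimes it is enough to know the unitary equivalence class of a triple

$$(\mathcal N,\mathcal M,\Omega),\qquad \mathcal N\subset\mathcal M .$$

Here $\mathcal M$ is the von Neumann algebra of the static region, $\mathcal N$ is that of one bounded subregion $B$, and $\Omega$ is a thermal vector. We require $B$ to be *resolving*, a condition that holds on an open dense set of smooth domains (Proposition 1). There are two main results.

1. For any theory satisfying the axioms of Section 2, the triple gives the optical metric by an explicit construction. Any other geometry with the same triple fibres over the reconstructed one (Theorem 1).
2. For Klein–Gordon fields, we determine all isomorphisms of triples. They are the isometries of the optical metric that preserve the field equation, combined with $\phi\to\pm\phi$ (Theorem 2). The second spacetime may have any dimension and topology, and its region need not be resolving.

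To our knowledge, no earlier result determines an unknown curved spacetime from finitely many algebras.

The closest earlier work lies in inverse problems. Belishev [7] recovers a compact manifold from a unitary copy of its minimal Laplacian, using a lattice of subspaces of $L^2$ that grow under wave propagation. Our lattice, our length function and the resolving condition are adapted from his lattice with inflation, his interaction time and his "simple" manifolds. He also observed that simplicity is generic. A related theorem [8] recovers a complete manifold from wave data on a known open set. In those works the linear wave system is given. Here there is no distinguished space of waves, and an isomorphism of triples could in principle send a field to a nonlinear function of fields. Theorem 1 uses no linear structure, and Theorem 2 recovers it.

Our setting is narrower than that of [2] in one respect, since we assume that the spacetime is static. This includes Rindler wedges, the de Sitter static patch and static black hole exteriors.

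Section 2 constructs the optical geometry, and Section 3 recovers the scalar field and the metric. Appendix A proves that resolving regions are generic. Appendix B verifies the axioms for the scalar field.

## 2 Emergence of the Optical Geometry

### 2.1 Thermal Nets

Consider a static spacetime

$$M=\mathbb R\times\Sigma^\circ,\qquad g=\rho^2(-dt^2+h),$$

where $\Sigma^\circ$ is a connected $d$-manifold and $\rho>0$ and $h$ are smooth and independent of $t$. We call $h$ the optical metric and denote its distance by $\ell$. We scale $t$ so that the inverse temperature is $1$.

We assume that the metric completion $\Sigma$ is a topological manifold with interior $\Sigma^\circ$. Its boundary is empty in the globally hyperbolic case, and a nonempty boundary allows AdS asymptotics. Since $\Sigma$ is a complete, locally compact length space, its closed bounded subsets are compact.

Write $b(x,r)$ for an open ball. For open $X\subset\Sigma$ and $s>0$, put

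$$X^s=\{x:\ell(x,X)<s\},\qquad X^\perp=\Sigma\setminus\overline X .$$

A *thermal net* assigns a von Neumann algebra $\mathcal A(X)$ to each open $X$, with $\mathcal A(\emptyset)=\mathbb C$. We think of $\mathcal A(X)$ as the algebra of the domain of dependence of $\{0\}\times X$. There is a cyclic and separating unit vector $\Omega$ for $\mathcal M=\mathcal A(\Sigma)$, with modular group $\alpha_t=\mathrm{Ad}\,\Delta^{-it}$. We require the following.

1. *Additivity.* $\mathcal A(\bigcup_i X_i)=\bigvee_i\mathcal A(X_i)$.
2. *Locality.* $\mathcal A(X)$ commutes with $\mathcal A(Y)$ if and only if $X\cap Y=\emptyset$.
3. *Timelike tube property.* $\bigvee_{|t|<s}\alpha_t(\mathcal A(X))=\mathcal A(X^s)$.
4. *Weak duality.* $\mathcal A(X^s)'\cap\mathcal M\subset\mathcal A(X^\perp)$ whenever $X$ or its complement is bounded.

By the KMS condition, $\alpha_t$ is time translation, so axiom 3 combines causal propagation with the timelike tube theorem [9]. Axioms 1 and 4 are a form of the completeness property discussed in [10]. We verify all four for the Klein–Gordon field. For interacting theories they are hypotheses.

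Fix a nonempty bounded open set $B$ and put $\mathcal N=\mathcal A(B)$. An *isomorphism* of two triples is a unitary $U$ with

$$U\mathcal NU^*=\tilde{\mathcal N},\qquad U\mathcal MU^*=\tilde{\mathcal M},\qquad U\Omega=\tilde\Omega .$$

It automatically intertwines the modular groups.

### 2.2 A Length Function from Modular Flow

For a subalgebra $\mathcal R\subset\mathcal M$, define

$$\mathcal R^s=\bigvee_{|t|<s}\alpha_t(\mathcal R),\qquad \mathcal R^\perp=\bigvee_{s>0}\big((\mathcal R^s)'\cap\mathcal M\big).$$

Let $\mathfrak L$ consist of the algebras obtained from $\mathcal N$ by finitely many uses of these operations and of $\vee$. This family depends only on the triple.

Similarly, let $\mathfrak T(B)$ consist of the sets obtained from $B$ by finitely many uses of $X^s$, $X^\perp$ and $\cup$. Each of them is bounded or has bounded complement. For such sets the algebraic and geometric operations agree:

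$$\mathcal A(X)\vee\mathcal A(Y)=\mathcal A(X\cup Y),\qquad \mathcal A(X)^s=\mathcal A(X^s),\qquad \mathcal A(X)^\perp=\mathcal A(X^\perp). \tag{1}$$

In the last identity, one inclusion is axiom 4. The other follows from axioms 1 and 2, because $X^\perp=\bigcup_s(X^s)^\perp$. Hence $\mathfrak L=\{\mathcal A(X):X\in\mathfrak T(B)\}$.

We call $B$ **resolving** if every nonempty open set contains a nonempty member of $\mathfrak T(B)$. Thickening these members shows that $\mathfrak T(B)$ is then a base of the topology.

**Proposition 1.** *Let $d\ge2$. Among domains with smooth nonempty boundary and compact closure in $\Sigma^\circ$, the resolving ones contain a set that is open and dense in the $C^1$ topology.*

The proof is in Appendix A. In particular, resolving regions can be arbitrarily small and can be placed anywhere.

Define the distance between two algebras as the modular time for which they continue to commute:

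$$\ell(\mathcal R,\mathcal S)=\sup\{s\ge0:\ \alpha_t(\mathcal R)\text{ commutes with }\mathcal S\text{ for all }|t|<s\}.$$

Axioms 2 and 3 give

$$\ell(\mathcal A(X),\mathcal A(Y))=\ell(X,Y). \tag{2}$$

Let $\operatorname{diam}\mathcal R$ be the supremum of $\ell(\mathcal S_1,\mathcal S_2)$ over $\mathcal S_i\in\mathfrak L$ with $\mathbb C\ne\mathcal S_i\subset\mathcal R$.

### 2.3 Points from Subalgebras

**Theorem 1.** *Let $B$ be resolving.*

*(a) Consider sequences of algebras $\mathcal R_n\in\mathfrak L$, different from $\mathbb C$, with $\operatorname{diam}(\mathcal R_n\vee\mathcal R_k)\to0$ as $n,k\to\infty$. Give them the distance $\lim_n\ell(\mathcal R_n,\mathcal S_n)$ and identify sequences at distance zero. The resulting metric space is isometric to $(\Sigma,\ell)$.*

*(b) Let $U$ be an isomorphism onto the triple of another thermal net, with any nonempty bounded open $\tilde B\subset\tilde\Sigma$. Then there is a continuous surjection $\pi:\tilde\Sigma\to\Sigma$ such that*

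$$U\mathcal A(X)U^*=\tilde{\mathcal A}(\pi^{-1}X),\qquad \tilde\ell\big(y,\pi^{-1}(x)\big)=\ell(\pi(y),x) \tag{3}$$

*for all open $X$ and all points $x,y$. If $\tilde B$ is also resolving, then $\pi$ is an isometry.*

By the Myers–Steenrod theorem [11], a distance-preserving bijection of Riemannian manifolds is a smooth isometry. Part (a) therefore gives the smooth structure and $h$.

*Proof.* (a) By axiom 2, $\mathcal A(Y)\ne\mathbb C$ exactly when $Y\neq\emptyset$. Moreover, $\mathcal A(Y)\subset\mathcal A(X)$ implies $Y\cap X^\perp=\emptyset$, that is, $Y\subset\overline X$. Since $\mathfrak T(B)$ is a base, (2) gives $\operatorname{diam}\mathcal A(X)=\operatorname{diam}X$. The sequences in (a) thus correspond to sequences of sets shrinking to a point of the complete space $\Sigma$. Every point occurs, and (2) identifies the distances.

(b) Identify the Hilbert spaces by $U$. An expression in the three operations gives a set $X$ when applied to $B$, and a set $\tilde X$ when applied to $\tilde B$. By (1), $\mathcal A(X)=\tilde{\mathcal A}(\tilde X)$. Hence $X$ and $\tilde X$ are empty together, and

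$$\ell(X,Y)=\tilde\ell(\tilde X,\tilde Y),\qquad X\subset\overline Y\iff\tilde X\subset\overline{\tilde Y}. \tag{4}$$

The equivalence holds because both sides say that $\mathcal A(X)$ commutes with $\mathcal A(Y)^\perp$.

Fix $y\in\tilde\Sigma$ and choose $r$ with $y\in\tilde B^r$. Cover the compact closure of $B^r$ by finitely many members of $\mathfrak T(B)$ of diameter less than $1/n$. By (4), one of them, $Z_n$, has $y\in\overline{\tilde Z_n}$. Then $\ell(Z_n,Z_k)=0$, so the $Z_n$ converge to a point, which we call $\pi(y)$. We claim that

$$\tilde\ell(y,\tilde X)=\ell(\pi(y),X) \tag{5}$$

for every nonempty $X\in\mathfrak T(B)$. The left side is at least $\tilde\ell(\tilde Z_n,\tilde X)=\ell(Z_n,X)$, which tends to the right side. Conversely, if $s>\ell(\pi(y),X)$, then $Z_n\subset X^s$ for large $n$, and (4) gives $\tilde\ell(y,\tilde X)\le s$.

Equation (5) says that $\tilde X^s=\pi^{-1}(X^s)$. The sets $X^s$ form a base, so additivity gives the first part of (3).

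Letting $X$ shrink to $\pi(y')$ in (5) shows that $\pi$ is $1$-Lipschitz. Now let $X_n$ shrink to an arbitrary point $x$, and take $y_n\in\overline{\tilde X_n}$ nearest to $y$. A subsequence converges to a point of $\pi^{-1}(x)$ at distance $\ell(\pi(y),x)$ from $y$. This proves surjectivity and the second part of (3).

By (5), two points of one fibre have the same distance from every member of $\mathfrak T(\tilde B)$. If $\tilde B$ is resolving they coincide, and (3) makes $\pi$ an isometry. ∎

The fibres cannot be excluded at this level of generality. A thermal net on $\Sigma\times F$, with $F$ closed, defines a thermal net $X\mapsto\mathcal A(X\times F)$ on $\Sigma$. The regions $B\times F$ and $B$ then have the same triple. This is Kaluza–Klein reduction with all modes retained.

## 3 The Field Equation from the Inclusion

### 3.1 The Scalar Field and Its Triple

Let $(-\Box_g+V)\phi=0$, where $V$ is smooth and static. We assume that $w=\rho^2V$ is bounded below by a positive constant on each bounded set. In the globally hyperbolic case this just means $V>0$.

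The equation reads $\partial_t^2\phi+L\phi=0$. We take $L$ to be the Friedrichs extension in $L^2(\nu)$ of

$$Q(u)=\int\big(|du|_h^2+wu^2\big)\,d\nu,\qquad d\nu=\rho^{d-1}d\mathrm{vol}_h,\qquad u\in C_c^\infty(\Sigma^\circ).$$

Conformal covariance shows that multiplication by $\rho^{(d-1)/2}$ turns $L$ into $-\Delta_h+q$, with

$$q=c_dR_h+\rho^2(V-c_dR_g),\qquad c_d=\frac{d-1}{4d}. \tag{6}$$

Here $R_g$ and $R_h$ are the scalar curvatures.

*Test data* are real pairs $\xi=(u,v)\in C_c^\infty(\Sigma^\circ)^2$, with symplectic form $\sigma(\xi_1,\xi_2)=\langle u_1,v_2\rangle-\langle v_1,u_2\rangle$. The Weyl operators are $W(\xi)=\exp i(\langle\phi,v\rangle-\langle\dot\phi,u\rangle)$. With $E=L^{1/2}$, the thermal state is the standard quasifree one [12]:

$$\langle\Omega,W(\xi)\Omega\rangle=e^{-\|\xi\|^2/2},\qquad \|\xi\|^2=\tfrac12\langle u,E\coth(\tfrac E2)u\rangle+\tfrac12\langle v,E^{-1}\coth(\tfrac E2)v\rangle .$$

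Let $K$ be the completion of the test data, and let $K(X)$ be the closure of those supported in $X$. The map $W$ extends strongly continuously to $K$. For a closed subspace $K_1\subset K$, let $\mathcal R(K_1)$ be the von Neumann algebra generated by $W(K_1)$, and put $\mathcal A(X)=\mathcal R(K(X))$. If $T_t$ denotes classical time evolution, the KMS property gives $\alpha_t(W(\xi))=W(T_{-t}\xi)$.

We use two published results.

**Araki's theorem** [13]. The map $K_1\mapsto\mathcal R(K_1)$ is injective and preserves intersections. Also $\mathcal R(K_1)'\cap\mathcal M=\mathcal R(K_1^\sigma)$, where $K_1^\sigma$ is the symplectic complement in $K$.

**Tataru's theorem** [14]. If a distributional solution of $\partial_t^2\phi+L\phi=0$ vanishes on $\{|t-t_0|<s\}\times X$, then it vanishes where $\ell(x,X)<s-|t-t_0|$.

The second statement follows by iterating Tataru's local theorem along paths in $\Sigma^\circ$, so it needs no completeness. Convolution in $t$ reduces distributions to smooth solutions.

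Appendix B shows that $\sigma$ is nondegenerate on $K$, so that $\mathcal M$ is a factor, and that $\mathcal A$ is a thermal net.

**Theorem 2.** *Consider a Klein–Gordon triple with $d\ge2$ and $B$ resolving. Let $U$ be an isomorphism onto any other Klein–Gordon triple, of any dimension $\tilde d\geq1$. Then $\tilde d=d$, the map $\pi$ of Theorem 1 is an isometry, and*

$$\tilde q=q\circ\pi,\qquad U\,(\rho^{\frac{d-1}2}\phi)(t,\pi(y))\,U^*=\pm(\tilde\rho^{\frac{d-1}2}\tilde\phi)(t,y),$$

*with a constant sign. Conversely, every isometry with $\tilde q=q\circ\pi$ and $\tilde B=\pi^{-1}B$ induces an isomorphism of triples.*

The converse is immediate, since such an isometry intertwines the operators on test functions and hence their Friedrichs extensions. The direct statement is proved in the next two subsections. We identify the Hilbert spaces by $U$ throughout.

### 3.2 Field Operators from Commutators

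We first show that a wave cannot be sharply localized at two nearby times.

**Lemma 1.** *For each $x\in\Sigma^\circ$ there are $\tau,\epsilon>0$ such that*

$$K(b(x,\epsilon))\cap T_\tau K(b(y,\epsilon))=0\qquad\text{for all }y\in\Sigma .$$

*Proof.* Choose $\tau$ so small that $b(x,5\tau)$ lies in a normal chart in which $\ell$ is within one percent of the Euclidean distance. Put $\epsilon=\tau/20$.

Let $T_\tau\eta$ lie in the intersection, and let $\phi$ be the distributional solution $\phi(t,f)=\sigma(T_t\eta,(0,f))$. By finite propagation speed, $\phi$ vanishes at $(t,z)$ if

$$|t|<\ell(z,y)-\epsilon\quad\text{or}\quad|t-\tau|<\ell(z,x)-\epsilon .$$

Thus $\phi$ vanishes near $(\tau/2,p)$ unless $p$ is within $\tau/2+\epsilon$ of both $x$ and $y$.

In the remaining case, work in the chart. As $d\ge2$, there is a unit vector $n\perp(x-y)$ with $n\cdot(p-x)\ge0$. The point $z=p+\tau n$ satisfies

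$$\ell(z,x),\ \ell(z,y)\ge0.99\,\tau,\qquad \ell(z,p)\le1.01\,\tau .$$

Near $z$, the solution therefore vanishes for $|t-\tau/2|<1.4\,\tau$. By Tataru's theorem it vanishes near $(\tau/2,p)$. So $T_{\tau/2}\eta$ is symplectically orthogonal to all test data, and $\eta=0$. ∎

Take $x,\tau,\epsilon$ as in the lemma, and take

$$\tilde\xi\in\tilde K(\pi^{-1}b(x,\epsilon)),\qquad \eta\in T_\tau K(b(y,\epsilon)).$$

Then $\tilde W(\tilde\xi)$ lies in $\mathcal R_1=\mathcal A(b(x,\epsilon))$ and $W(\eta)$ lies in $\mathcal R_2=\alpha_{-\tau}(\mathcal A(b(y,\epsilon)))$.

By (3), each $\mathcal R_i$ is generated by Weyl operators of the first theory, and also by Weyl operators of the second. Conjugation by a Weyl operator multiplies those of its own theory by phases. Both unitaries therefore normalize both algebras, and

$$\tilde W(\tilde\xi)W(\eta)\tilde W(\tilde\xi)^*W(\eta)^*\in\mathcal R_1\cap\mathcal R_2=\mathbb C,$$

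by Lemma 1 and Araki's theorem.

The property that this commutator is a scalar survives sums and limits in either argument. A partition of unity in $y$ extends it to all $\eta\in K$. A partition of unity in $x$ extends it to all of $\tilde K(\pi^{-1}\Sigma^\circ)$, and this space is $\tilde K$ because it generates $\mathcal A(\Sigma^\circ)=\mathcal M$. The commutator is then a continuous bicharacter, so

$$\tilde W(\tilde\xi)W(\eta)=e^{-ic(\tilde\xi,\eta)}W(\eta)\tilde W(\tilde\xi)$$

for a bounded bilinear form $c$ on $\tilde K\times K$. Applying $\alpha_t$ gives $c(\tilde T_t\tilde\xi,T_t\eta)=c(\tilde\xi,\eta)$.

For test data $\tilde\xi$ supported in $\pi^{-1}\Sigma^\circ$, define a pair of distributions $S\tilde\xi$ by $\sigma(S\tilde\xi,\eta)=c(\tilde\xi,\eta)$. By locality, it is supported in the compact set $\pi(\operatorname{supp}\tilde\xi)\subset\Sigma^\circ$.

Differentiating the invariance of $c$ gives $L^kS\tilde\xi=S\tilde L^k\tilde\xi$ for every $k$. All these distributions lie in $H^{-1}_{\rm loc}$, by the bound (9) of Appendix B. Elliptic regularity shows that $S\tilde\xi$ is smooth, so it is a test datum.

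The unitary $W(S\tilde\xi)^*\tilde W(\tilde\xi)$ now commutes with every $W(\eta)$, and it is a scalar because $\mathcal M$ is a factor. Both Weyl operators have positive expectation in $\Omega$, so the scalar is $1$ and $\|S\tilde\xi\|=\|\tilde\xi\|$. Thus $S$ extends to an isometry with

$$\tilde W(\tilde\xi)=W(S\tilde\xi),\qquad S\tilde K(\pi^{-1}X)=K(X). \tag{7}$$

The second identity follows from (3) and Araki's theorem. In particular, $S$ is onto. It is symplectic and intertwines the time evolutions.

### 3.3 The Potential and the Absence of Fibres

We next show that $S$ does not mix the field with its momentum. Fix a compact set $C\subset\Sigma^\circ$, and for $v\in L^2(C)$ write

$$S^{-1}(0,v)=(Fv,Jv).$$

The first component defines a bounded map $\tilde K\to L^2(\tilde\nu)$, and $v\mapsto(0,v)$ is compact from $L^2(C)$ to $K$ (Appendix B). Hence $F$ is a compact operator into $L^2(\tilde\nu)$.

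By (7), $Fv$ vanishes outside $\pi^{-1}(\operatorname{supp}v)$. Functions supported in disjoint compact sets thus have orthogonal images. By inner regularity the same holds for disjoint measurable sets, so $F^*F$ is a multiplication operator. A compact multiplication operator on a nonatomic measure space is zero, and therefore $F=0$.

For a test function $v$, the derivative of $T_t(0,v)$ at $t=0$ is $(v,0)$. It follows that $S^{-1}(u,v)=(Ju,Jv)$ on test data. As $S$ is symplectic, $J$ extends to an isometry $L^2(\nu)\to L^2(\tilde\nu)$.

First components of $K(X)$ are dense in $L^2(X)$, so (7) gives $JL^2(X)=L^2(\pi^{-1}X)$. In particular, $J$ is unitary. It also intertwines $\cos(tE)$ with $\cos(t\tilde E)$. Consequently

$$JL=\tilde LJ,\qquad J\psi J^{-1}=\psi\circ\pi \tag{8}$$

for every bounded Borel function $\psi$ on $\Sigma$.

To see that the fibres are trivial, take $y\in\tilde\Sigma^\circ$ and a nonzero test function $\tilde f$ supported in $b(y,r)$. By (8), $f=J^{-1}\tilde f$ lies in the domain of every power of $L$. It is therefore smooth, and nowhere zero on some nonempty open set $X$.

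The closure of the bounded multiples of $f$ contains $L^2(X)$, and $J$ maps these multiples to functions supported in $b(y,r)$. Hence $\pi^{-1}X\subset\overline{b(y,r)}$. Choose $x\in X$. If $\pi(y')=\pi(y)$, then (3) gives

$$\tilde\ell(y',\pi^{-1}(x))=\tilde\ell(y,\pi^{-1}(x))\le r,$$

and so $\tilde\ell(y,y')\le2r$. Since $r$ is arbitrary, the fibre through $y$ is a single point. By (3) and continuity, $\pi$ is an isometry. It maps interior to interior and is smooth there, and $\tilde d=d$.

The last step is familiar from the theory of intertwining operators [15]. Identify the manifolds by $\pi$, and use (6) to let both operators act on $L^2(\mathrm{vol}_h)$. By (8), $J$ is multiplication by a real function of modulus one. Its inverse maps test functions to smooth functions, so this function is the constant $\pm1$. Then $\tilde q=q$, and (7) is the stated relation between the fields. This proves Theorem 2. ∎

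### 3.4 The Metric and Einstein's Equations

Theorem 2 says that the triple determines $(\Sigma,h,q)$, and that it cannot distinguish two descriptions with the same $h$, $q$ and $B$. By (6), it determines the tensor

$$\mathfrak g=(q-c_dR_h)(-dt^2+h)=(V-c_dR_g)\,g .$$

Two cases are of particular interest.

- For a conformally coupled field of mass $m>0$, we have $\mathfrak g=m^2g$ on every background.
- For the minimally coupled field of [2], on a vacuum background with cosmological constant $\Lambda$, we have $\mathfrak g=\big(m^2-\frac{d+1}{2d}\Lambda\big)g$.

In both cases the metric is recovered up to the unit of length, and $m$ need not be known. The one exception is $m^2=\frac{d+1}{2d}\Lambda$, where the field is conformally invariant.

This gives an exact test of the vacuum Einstein equations. Suppose that $\kappa=q-c_dR_h$ is not identically zero. The field equation is a conformal rescaling of one with constant $V$ on a vacuum spacetime if and only if $\kappa$ has no zeros and

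$$g_*=|\kappa|(-dt^2+h)$$

is an Einstein metric. Necessity follows from the second case above. For sufficiency, note that in the frame $g_*$ the potential is $\pm1+c_dR_{g_*}$, which is constant.

**Example 1: Black holes.** Take a Schwarzschild or AdS–Schwarzschild exterior, with $V=m^2>0$. The horizon lies at infinite optical distance, and in the AdS case the sphere at infinity is $\partial\Sigma$. Since $\rho$ is bounded below on bounded sets, our assumptions hold. At the Hawking temperature, $\Omega$ is the Hartle–Hawking state of the exterior. The algebra of one small resolving region, placed anywhere outside the horizon, then determines the entire exterior. No symmetry beyond staticity is assumed of the competing spacetimes.

**Example 2: One algebra is not enough.** Take Minkowski space with mass $m>0$. For every $d\ge2$, the operator $E$ has Lebesgue spectrum $[m,\infty)$ with infinite multiplicity. A real unitary intertwining two such operators identifies the spaces $K$, together with their norms and symplectic forms. The pair $(\mathcal M,\Omega)$ therefore does not even determine the dimension.

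**Example 3: A condition on $B$ is needed.** Let $F$ and $\tilde F$ be closed surfaces that are isospectral but not isometric [16]. Put

$$\Sigma=\mathbb R\times F,\qquad \rho=1,\qquad V=m^2,\qquad B=(0,1)\times F,$$

and likewise for $\tilde F$. Matching real eigenfunctions of the two surfaces intertwines $L$ with $\tilde L$, and maps test data in $B$ onto test data in $\tilde B$. The triples are thus isomorphic. The optical manifolds are not isometric, since an isometry would preserve the family of globally minimizing lines and induce an isometry $F\to\tilde F$.

## 4 Discussion

The three entries of the triple have separate roles. The pair $(\mathcal M,\Omega)$ supplies time, through the modular group. The subalgebra $\mathcal N$ supplies one place, from which all other places are reached by waiting and by taking commutants. For the scalar field, the linear fields and their equation of motion then follow.

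Several questions remain open. The operations (1) rely on all regions lying in one time-symmetric slice, and we have not extended them to rotating or time-dependent spacetimes. Nor have we decided uniqueness for every non-resolving region. A round ball in flat space, for instance, generates only spherically symmetric sets.

Section 3.4 tests Einstein's equations but does not derive them. Every static background in our class has a triple, so a derivation needs further input, such as the back-reaction considered in [2]. We have not addressed the type I construction of that paper.

## A Resolving Regions Are Generic

Put $X\wedge Y=(X^\perp\cup Y^\perp)^\perp$. This operation preserves $\mathfrak T(B)$ and satisfies

$$X\cap Y\subset X\wedge Y\subset\overline X\cap\overline Y .$$

Say that $x_0,\dots,x_d\in\Sigma^\circ$ are *in general position* if $\ell$ is smooth near each pair $(x_0,x_i)$, $i\geq1$, and the $d$ differentials of $\ell(\cdot,x_i)$ at $x_0$ are linearly independent.

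**Lemma 2.** *For such points there is $\delta>0$ with the following property. If $\mathfrak T(B)$ has a nonempty member $Y_i\subset b(x_i,\delta)$ for each $i=0,\dots,d$, then $B$ is resolving.*

*Proof.* Call a point *marked* if each of its neighbourhoods contains a nonempty member of $\mathfrak T(B)$. For $Y\in\mathfrak T(B)$, the set $Y^{c+\epsilon}\wedge(Y^{c-\epsilon})^\perp$ lies between the open and closed shells $|\ell(\cdot,Y)-c|<\epsilon$ and $|\ell(\cdot,Y)-c|\le\epsilon$. The second factor is omitted if $c\le\epsilon$. The distance from a marked point is a uniform limit of functions $\ell(\cdot,Y)$.

Intersecting shells and using compactness gives the following rule. A point is marked if it is singled out by its distances from finitely many marked points and bounded members of $\mathfrak T(B)$.

Choose coordinates $z^i$ near $x_0$ whose differentials at $x_0$ are those of $\ell(\cdot,x_i)$. For small $\delta$, there is a convex coordinate neighbourhood $G\supset b(x_0,2\delta)$ on which $\ell(\cdot,y)-z^i$ has Lipschitz constant at most $1/(2d)$, for all $y\in b(x_i,\delta)$. Taking the infimum over $y\in Y_i$ preserves this bound. The map $(\ell(\cdot,Y_i))_{i=1}^d$ is therefore injective on $G$. Together with $\ell(\cdot,Y_0)$, it singles out every point of $Y_0$. So the marked set has an interior point.

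Let $x\in\Sigma^\circ$ be any such interior point, and let $z\neq x$ lie within the injectivity radius of $x$. Choose a marked point $x'\ne x$ on the minimizing geodesic from $x$ to $z$. If $z'$ has the same distances from $x$ and $x'$ as $z$ does, then

$$\ell(x,z')=\ell(x,x')+\ell(x',z').$$

So $z'$ lies on the same geodesic, and $z'=z$. Hence $z$ is marked. The injectivity radius is locally bounded below and $\Sigma^\circ$ is connected, so all of $\Sigma^\circ$ is marked. ∎

*Proof of Proposition 1.* Start with any smooth domain. After bending its boundary slightly, we obtain a domain $D_0$ whose boundary contains points $x_0,\dots,x_d$ in general position. Take $\delta$ as in Lemma 2, and so small that these points are more than $6\delta$ apart.

We construct $D_0\subset D_1\subset\dots\subset D_{d+1}=D$. Given $D_i$, choose $r_i$ below the injectivity radius near $\overline{D_i}$, such that every point of $\overline{D_i}$ lies in a closed ball of radius $2r_i$ contained in $\overline{D_i}$. To obtain $D_{i+1}$, push the boundary outwards inside $b(x_i,\delta/2)$. Use a bump whose tip $p_i$ is more sharply curved than any geodesic sphere of radius $r_i$ through $p_i$. The bump can have arbitrarily small height and slope, so $D$ is as $C^1$-close to the original domain as we wish.

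It remains to show that every $B$ sufficiently close to $D$ is resolving. Suppose that the distance functions from $B$ and $B^\perp$ differ from those of $D$ and $D^\perp$ by less than $\eta$. Put

$$I_i=((B^\perp)^{r_i})^\perp=\{z:\ell(z,B^\perp)>r_i\}\in\mathfrak T(B).$$

For $x\in\overline{D_i}$, consider the ball of radius $2r_i$ chosen above. Points at distance less than $r_i-\eta$ from its centre lie in $I_i$, so

$$\ell(x,I_i)\le r_i+\eta .$$

On the other hand, no ball of radius $r_i$ in $\overline D$ reaches $p_i$. The compact set $\{\ell(\cdot,D^\perp)\ge r_i\}$ is therefore at distance greater than $r_i+3\epsilon$ from $p_i$, for some $\epsilon>0$ and all $i$. For sufficiently small $\eta<\min(\epsilon/2,\delta/4)$, this gives

$$\ell(p_i,I_i)>r_i+2\epsilon .$$

By these two estimates, the set $P_i=B\wedge(I_i^{\,r_i+\epsilon})^\perp$ contains points within $\eta$ of $p_i$, and its closure lies in $\bigcup_{j\ge i}b(x_j,\delta)$. Define $Y_d=P_d$ and, for decreasing $i$,

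$$Y_i=P_i\wedge\big((Y_{i+1}\cup\dots\cup Y_d)^{3\delta}\big)^\perp .$$

Each $Y_i$ is nonempty and lies in $b(x_i,\delta)$, so Lemma 2 applies. ∎

## B The Scalar Field Defines a Thermal Net

Related duality and tube theorems for free fields appear in [9, 17]. We prove the versions needed here, for any $d\geq1$.

**The space $K$.** The squared norm of $K$ is equivalent to

$$\|u\|_2^2+\|E^{1/2}u\|_2^2+\|E^{-1/2}v\|_2^2+\|E^{-1}v\|_2^2 .$$

Since $Q(u)\ge\int wu^2d\nu$, we have $\|E^{-1}v\|_2^2\le\int w^{-1}v^2d\nu$. Data supported in a fixed bounded set therefore satisfy

$$\|(u,v)\|\le\text{const}\cdot\big(\|Eu\|_2+\|v\|_2\big). \tag{9}$$

By Rellich's theorem, $1_CE^{-1}$ is compact for compact $C\subset\Sigma^\circ$, and so is its adjoint. Since $\|E^{-1/2}v\|_2^2\le\|E^{-1}v\|_2\|v\|_2$, the map $v\mapsto(0,v)$ from $L^2(C)$ to $K$ is compact.

If $\chi$ is Lipschitz with bounded support, then $|d\chi|^2\le\text{const}\cdot w$, so $Q(\chi u)\le\text{const}\cdot Q(u)$. By Heinz's interpolation inequality and duality, multiplication by $\chi$ is bounded in each norm $\|E^\theta\cdot\|_2$ with $|\theta|\le1$. Hence it is bounded on $K$.

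Cutting off, mollifying and using (9), we see that finite-energy data with compact support in $X$ belong to $K(X)$. Finite propagation speed then gives

$$T_tK(X)\subset K(X^s)\qquad(|t|<s). \tag{10}$$

In particular, $T_t$ preserves $K$.

In the variable $a=(E^{1/2}u+iE^{-1/2}v)/\sqrt2$, we have

$$T_t=e^{-itE},\qquad \|\xi\|^2=\langle a,\coth(E/2)a\rangle .$$

A closed real subspace invariant under $T_t$ is also invariant under $D=i\tanh(E/2)$, because $\tanh$ is odd. Now $\sigma(\xi,\eta)=2(D\xi,\eta)_K$, and $D$ is injective. So $\sigma$ is nondegenerate on $K$.

**Axioms 1 and 2** follow from partitions of unity and the Weyl relations.

**Axiom 3.** One inclusion is (10). For the other, let $\zeta\in K$ be orthogonal to $T_tK(X)$ for all $|t|<s$. Then

$$\phi(t,f)=(\zeta,T_t(0,f))_K$$

is a distributional solution that vanishes on $(-s,s)\times X$, and $\partial_t\phi(0,f)=(\zeta,(f,0))_K$. By Tataru's theorem, its Cauchy data vanish on $X^s$. Thus $\zeta$ is orthogonal to $K(X^s)$, and the spaces $T_tK(X)$ span a dense subspace of $K(X^s)$.

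**Axiom 4.** By Araki's theorem, it suffices to show that $K(X^s)^\sigma\subset K(X^\perp)$. Choose a Lipschitz function $\chi$ equal to $0$ on $X^{s/3}$ and to $1$ outside $X^{2s/3}$. Either $\chi$ or $1-\chi$ has bounded support, so both act boundedly on $K$. For $\xi\in K(X^s)^\sigma$ and any $\eta\in K$,

$$\sigma((1-\chi)\xi,\eta)=\sigma(\xi,(1-\chi)\eta)=0 .$$

Hence $\xi=\chi\xi\in K(X^\perp)$. ∎
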